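\documentclass[leqno,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rr}{\overline{r}}

\title{A short proof of logarithmic stability\\
for the inverse inclusion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Alessandrini and Di Cristo
that an inclusion in a conductor depends on the Dirichlet-to-Neumann map
with a logarithmic modulus of continuity. The proof works in every
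dimension $n\geq2$ and needs only Lipschitz boundaries.
\end{abstract}

\section{Introduction}

We consider the form of Calder\'on's problem \cite{c} in which the unknown
is a set. A conductor occupies a bounded domain $\Omega\subset\R^n$,
$n\geq2$. Its conductivity is $\sigma_D=1+(k-1)\chi_D$, where $k>0$,
$k\neq1$, and the inclusion $D$ is an open set with
$\overline D\subset\Omega$. A voltage $f\in H^{1/2}(\partial\Omega)$
produces the potential $u\in H^1(\Omega)$ that solves
\begin{equation}\label{eq}
\operatorname{div}(\sigma_D\nabla u)=0\quad\text{in }\Omega,
\qquad u=f\quad\text{on }\partial\Omega.
\end{equation}
The Dirichlet-to-Neumann map
$\Lambda_D:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ sends $f$
to the boundary current of $u$, and one wants to recover $D$ from
$\Lambda_D$.

Uniqueness is due to Isakov \cite{is}. Alessandrini and Di Cristo
\cite{adc} proved a logarithmic stability estimate for inclusions of class
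$C^{1,\alpha}$, and the examples of Di Cristo and Rondi \cite{dcr} show
that a modulus of this type cannot be avoided. The proof in \cite{adc}
uses the fundamental solutions of \eqref{eq} for two inclusions $D_1,D_2$.
It requires gradient bounds for transmission problems, asymptotic formulas
at the interface, a modified distance between the inclusions, and
propagation of smallness in two variables outside $D_1\cup D_2$. The last
step is delicate, because the complement of $D_1\cup D_2$ may have
arbitrarily narrow passages. A further geometric lemma, based on
\cite{as}, was supplied for it in \cite[Section 4]{admr}. Some technical
points were simplified in \cite{mr}; see also the survey \cite{dc}. The
later proofs known to us, for instance \cite{abfv,fmrs}, also rest on upper
and lower bounds for singular solutions near the interface.

Our proof uses none of these ingredients, except for a chain of balls that
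has to avoid just \emph{one} inclusion. Let
$\varepsilon$ bound the norm of $\Lambda_{D_1}-\Lambda_{D_2}$, and let
$D_1\setminus D_2$ contain a ball of radius $s$ centered at $P$. We bound
$s$ in three steps.
\begin{enumerate}[a)]
\item The energy of any harmonic function on $D_1$ is controlled by its
energy on $D_2$, up to an error of order $\varepsilon$. After this step,
equation \eqref{eq} plays no further role.
\item By duality, the field of a point charge at $P$ agrees outside a large
ball, up to an error of order $\sqrt\varepsilon$, with a field $v$ whose
sources lie in $D_2$.
\item The function $1-|z-P|^{2n-2}\,v(z)\cdot v(z)$ is therefore small far
away. It is analytic outside $\overline D_2$ and equals $1$ at $P$.
Hadamard's three circles theorem turns these facts into a bound for $s$.
\end{enumerate}

The inequality behind a) is due to Kang, Seo and Sheen \cite{kss} and to
Ikehata \cite{ik1}. Ikehata combined it with Runge approximation to
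reconstruct Lipschitz inclusions, see \cite{ik2}. For $\varepsilon=0$,
step b) is the range argument of the factorization method of Kirsch
\cite{ki} and Br\"uhl \cite{b}, and of Gebauer's localized potentials
\cite{g}. The uniqueness argument of Harrach and Ullrich
\cite[Lemma 3.1 and Section 3.2]{hu} is the closest to ours, and the
present proof may be read as a quantitative version of it. Duality is also
combined with quantitative unique continuation in the Runge theorem of
R\"uland and Salo \cite{rs}. Chains of balls shrinking along a cone are
used as in \cite{adc}, while holomorphic extension of potentials and
transversal vector fields are standard tools. We have not seen elsewhere
the derivation of the stability estimate from a) and b), or the function
used in c).

The theorem is stated in Section 2. Section 3 reduces it to three
Propositions, which are proved in Section 4.

\section{The main result}

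We write $x=(x',x_n)\in\R^{n-1}\times\R$, and $B_r(x)$ is the open ball of
$\R^n$ with center $x$ and radius $r$.

\begin{definition}\label{deflip}
A bounded open set $\mathcal O\subset\R^n$ has Lipschitz boundary with
constants $\rr,L>0$ if every $p\in\partial\mathcal O$ is the origin of a
system of Cartesian coordinates in which
\[
\mathcal O\cap B_{\rr}(0)=\{x\in B_{\rr}(0):x_n>\varphi(x')\},
\]
where $\varphi(0)=0$ and $\varphi$ has Lipschitz constant at most $L$.
\end{definition}

Our assumptions are the following.
\begin{enumerate}
\item[(H1)] $\Omega$ is a bounded domain, $|\Omega|\leq M\rr^{\,n}$, and
$\Omega$ has Lipschitz boundary with constants $\rr,L$.
\item[(H2)] $D$ is a nonempty open set, $\overline D\subset\Omega$, the set
$\Omega\setminus\overline D$ is connected, and $D$ has Lipschitz boundary
with constants $\rr,L$.
\end{enumerate}
The \emph{a priori data} are $k,n,\rr,M,L$. The letters $C,c$ stand for
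positive constants that depend only on them and may change from line to
line. We give $H^{1/2}(\partial\Omega)$ the trace norm and
$H^{-1/2}(\partial\Omega)$ the dual norm. Any other of the usual norms
would do, since we only use the inequality
$\|h\|_{H^{1/2}(\partial\Omega)}\leq C\|h\|_{H^1(\Omega)}$. The Hausdorff
distance is denoted by $d_{\mathcal H}$.

\begin{theorem}\label{tp}
Let $n\geq2$, $k>0$, $k\neq1$. Assume (H1) for $\Omega$ and (H2) for $D_1$
and $D_2$. If $\varepsilon>0$ and
\begin{equation}\label{data}
\|\Lambda_{D_1}-\Lambda_{D_2}\|_{\mathcal L(H^{1/2},H^{-1/2})}
\leq\varepsilon,
\end{equation}
then
\[
d_{\mathcal H}(\partial D_1,\partial D_2)\leq\omega(\varepsilon).
\]
Here $\omega$ is an increasing function on $[0,+\infty)$ with
$\omega(t)\leq C|\log t|^{-\eta}$ for $0<t<1$, and $\omega$, $C>0$ and
$\eta\in(0,1]$ depend only on the a priori data.
\end{theorem}

\begin{remark}
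This contains the main theorem of \cite{adc}. There $\partial\Omega$ and
$\partial D_i$ are of class $C^{1,\alpha}$ with constants $\rr,L$, which
implies Definition \ref{deflip} with the same constants, and
$\dist(D_i,\partial\Omega)$ is bounded from below. That the last
assumption can be dropped was observed in \cite{admr}. As in \cite{adc},
the inclusions may have several components.
\end{remark}

\begin{remark}\label{variable}
The same proof applies to two unknown measurable conductivities $\sigma_i$,
$i=1,2$, equal to $1$ outside $D_i$, provided that for each $i$ either
$k_0\leq\sigma_i\leq k_1$ a.e.\ in $D_i$ or $k_0\leq1/\sigma_i\leq k_1$
a.e.\ in $D_i$. The numbers $1<k_0\leq k_1$ then replace $k$ among the a
priori data. The proof does rely on the sign of the contrast and on the
constant background, so it does not cover results such as those of
\cite{admr,mr}.
\end{remark}

\section{Proof of Theorem \ref{tp}}

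Set $\kappa=1/(1+L)$ and $\rho=\rr/8$. We first record what Definition
\ref{deflip} gives. For $p\in\partial\mathcal O$ let $e_p$ be the unit
vector $(0,\dots,0,-1)$ of the coordinates at $p$. If $t>0$ and
$|\xi|<\kappa$, a step from $x$ to $x+t(e_p+\xi)$ inside $B_{\rr}(p)$
changes $x_n-\varphi(x')$ by at most $-t+t(1+L)|\xi|<0$. Hence
\begin{equation}\label{step}
x\notin\mathcal O\ \Longrightarrow\ x+t(e_p+\xi)\notin\mathcal O
\qquad\text{if both points lie in }B_{\rr}(p),
\end{equation}
and, for $0<t\leq\rr/2$,
\begin{equation}\label{balls}
B_{\kappa t}(p-te_p)\subset\mathcal O,\qquad
B_{\kappa t}(p+te_p)\cap\mathcal O=\emptyset.
\end{equation}
By \eqref{balls}, $|\Omega\cap B_{\rr}(x)|\geq c\,\rr^{\,n}$ for all
$x\in\Omega$. So (H1) bounds the number of points of $\Omega$ at mutual
distances at least $2\rr$. Since $\Omega$ is connected, this bounds its
diameter. After a translation we may thus assume that
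\[
\Omega\subset B:=B_R(0),
\]
where $R\geq\rr$ depends only on the a priori data.

The first Proposition is the only place where the measurements are used.
In it, and in Proposition \ref{pball}, the hypotheses of Theorem \ref{tp}
are in force.

\begin{proposition}\label{penergy}
Every real function $h$ that is harmonic near $\overline B$ satisfies
\begin{equation}\label{compare}
\int_{D_1}|\nabla h|^2\leq
C\Big(\int_{D_2}|\nabla h|^2+\varepsilon\int_B|\nabla h|^2\Big).
\end{equation}
\end{proposition}

The second one concerns the geometry of a single inclusion.

\begin{proposition}\label{pchain}
Let $D$ satisfy (H2) and put $\delta(y)=\dist(y,D)$. Let $0<s\leq\rho$, and
let $P\in\Omega$ satisfy $\delta(P)\geq s$. Then there are points
$y_0,\dots,y_N$ in $\overline{B_{2R}(0)}$, with $y_0=P$ and $|y_N|=2R$,
such that
\[
\delta(y_j)\geq\frac{\kappa s}{3},\qquad
|y_{j+1}-y_j|\leq\frac{\delta(y_j)}{20},\qquad
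N\leq C\Big(1+\log\frac\rho s\Big).
\]
\end{proposition}

Together they yield the main estimate.

\begin{proposition}\label{pball}
Let $0<\varepsilon<1$. If $D_1\setminus D_2$ or $D_2\setminus D_1$ contains
a ball of radius $s\leq\rho$, then $s\leq C|\log\varepsilon|^{-\eta}$,
where $\eta\in(0,1]$ depends only on the a priori data.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tp}]
Suppose $\varepsilon<1$. Let $p\in\partial D_1\setminus\partial D_2$ and
$d=\min\{\dist(p,\partial D_2),\rho\}$. The ball $B_d(p)$ does not meet
$\partial D_2$, so it is either contained in $D_2$ or disjoint from $D_2$.
By \eqref{balls} with $t=d/2$, it contains two balls of radius
$\kappa d/2$, one contained in $D_1$ and one disjoint from $D_1$. One of
the two therefore lies in $D_1\setminus D_2$ or in $D_2\setminus D_1$.
Since $\dist(p,\partial D_2)\leq2R$, Proposition \ref{pball} gives
\[
\dist(p,\partial D_2)\leq\frac{2R}{\rho}\,d\leq C|\log\varepsilon|^{-\eta}.
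\]
The same holds with $D_1$ and $D_2$ exchanged. For every $\varepsilon$ we
also have $d_{\mathcal H}(\partial D_1,\partial D_2)\leq2R$. So we can take
$\omega(0)=0$, $\omega(t)=t+\min\{2R,C|\log t|^{-\eta}\}$ for $0<t<1$, and
$\omega(t)=t+2R$ for $t\geq1$. The required bound on $\omega$ holds because
$t\leq|\log t|^{-\eta}$ for $0<t<1$.
\end{proof}

\section{Proofs of the auxiliary Propositions}

\begin{proof}[Proof of Proposition \ref{penergy}]
We may assume that $h$ has mean zero on $B$. Let $f=h|_{\partial\Omega}$,
let $\sigma_i=\sigma_{D_i}$, and let $u_i$ solve \eqref{eq} with $D=D_i$.
Put
\[
J_i=\langle\Lambda_{D_i}f,f\rangle-\int_\Omega|\nabla h|^2
=\int_\Omega\sigma_i|\nabla u_i|^2-\int_\Omega|\nabla h|^2 .
\]
The Dirichlet principle gives
$\int_\Omega\sigma_i|\nabla u_i|^2\leq\int_\Omega\sigma_i|\nabla h|^2$. In
the other direction,
$\sigma_i|\nabla u_i|^2\geq2\nabla u_i\cdot\nabla h-\sigma_i^{-1}|\nabla h|^2$
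pointwise, and $\int_\Omega\nabla u_i\cdot\nabla h=\int_\Omega|\nabla h|^2$
because $h$ is harmonic and $u_i-h\in H^1_0(\Omega)$. We obtain the
inequalities of \cite{kss,ik1}:
\[
\int_{D_i}(1-\sigma_i^{-1})|\nabla h|^2\leq J_i\leq
\int_{D_i}(\sigma_i-1)|\nabla h|^2 .
\]
On $D_i$ the factors $1-\sigma_i^{-1}$ and $\sigma_i-1$ have one and the
same sign, and their absolute values lie between $c$ and $C$. (This is also
true in the setting of Remark \ref{variable}.) Thus, by \eqref{data},
\[
c\int_{D_1}|\nabla h|^2\leq|J_1|\leq|J_2|+\varepsilon\|f\|_{H^{1/2}}^2
\leq C\int_{D_2}|\nabla h|^2+\varepsilon\|f\|_{H^{1/2}}^2 .
\]
Finally, $\|f\|^2_{H^{1/2}}\leq C\|h\|^2_{H^1(B)}\leq C\int_B|\nabla h|^2$
by the Poincar\'e inequality in $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pchain}]
We first find a continuous field $X:\R^n\to\R^n$, with $|X|\leq1$, such
that
\begin{equation}\label{push}
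\delta(x+tX(x))\geq\kappa t\qquad\text{for }x\notin D,\quad0<t\leq\rho.
\end{equation}
Take a continuous, locally finite partition of unity $\{\psi_i\}$ on
$\R^n$, with $\psi_i$ supported in a ball $B_{2\rho}(x_i)$. If
$B_{4\rho}(x_i)$ contains a point $p\in\partial D$, let $\nu_i=e_p$.
Otherwise let $\nu_i$ be any unit vector. In either case a step
$t(\nu_i+\xi)$, with $t>0$ and $|\xi|<\kappa$, taken inside
$B_{4\rho}(x_i)$ cannot lead from $\R^n\setminus D$ into $D$; see
\eqref{step}. Set $X=\sum_i\psi_i\nu_i$. For $x,t$ as in \eqref{push} and
$|\xi|<\kappa$, the point $x+t(X(x)+\xi)$ is reached from $x$ by the
finitely many steps $t\psi_i(x)(\nu_i+\xi)$ with $\psi_i(x)>0$. Their total
length is less than $2\rho$, so each of them is taken inside the
corresponding ball $B_{4\rho}(x_i)$. Hence $x+t(X(x)+\xi)\notin D$, which
is \eqref{push}.

The chain starts on the segment $y(t)=P+tX(P)$, $0\leq t\leq\rho$, where
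\[
\delta(y(t))\geq\max\{\kappa t,\,s-t\}\geq\kappa(s+t)/3 .
\]
Let $y_j=y(t_j)$, with $t_j=\min\{\rho,\ s(1+\kappa/60)^j-s\}$. Then
\[
|y_{j+1}-y_j|\leq\kappa(s+t_j)/60\leq\delta(y_j)/20,
\]
and we arrive at $y(\rho)$ after at most $C(1+\log(\rho/s))$ steps.

To continue, choose $Q\in\Omega$ with $|Q|>\max_{x\in\overline D}|x|$. Let
$\gamma$ be a path that joins $P$ to $Q$ in the connected open set
$\Omega\setminus\overline D$ and then runs radially to infinity. The path
$\gamma+\rho X(\gamma)$ starts at $y(\rho)\in B_{2R}(0)$, and
$\delta\geq\kappa\rho$ along it by \eqref{push}. Stop it when it first
meets $\partial B_{2R}(0)$. Among the finite sequences of its points that
lead from its first point to its last with steps of length at most
$\ell=\kappa\rho/20$, take one with the fewest terms. By minimality, the
terms of even index are more than $\ell$ apart from each other, so there
are at most $(1+4R/\ell)^n$ of them. This sequence completes the chain.
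\end{proof}

\begin{proof}[Proof of Proposition \ref{pball}]
By symmetry we may assume $B_s(P)\subset D_1\setminus D_2$. Put
$\lambda=\rho/s\geq1$.

\smallskip
\emph{Step 1: duality.}
Let $\mu$ be the measure $(\chi_{D_2}+\varepsilon\chi_B)\,dx$. For $h$ as
in Proposition \ref{penergy}, the mean value property and \eqref{compare}
give
\[
|\nabla h(P)|^2\leq\frac1{|B_s(P)|}\int_{D_1}|\nabla h|^2
\leq C\lambda^n\int|\nabla h|^2\,d\mu .
\]
So each component of $\nabla h\mapsto\nabla h(P)$ is a bounded functional
on a subspace of $L^2(\mu;\R^n)$. By the Hahn--Banach and Riesz theorems,
there is an $n\times n$ matrix function $G$, with
$\int|G|^2d\mu\leq C\lambda^n$, such that for all these $h$
\begin{equation}\label{repr}
\nabla h(P)=\int_{D_2}G\,\nabla h\,dx+\varepsilon\int_BG\,\nabla h\,dx .
\end{equation}
By linearity \eqref{repr} also holds for complex valued $h$. The
Cauchy--Schwarz inequality gives
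\begin{equation}\label{Gbound}
\int_{D_2}|G|\,dx\leq C\lambda^{n/2},\qquad
\varepsilon\int_B|G|\,dx\leq C\lambda^{n/2}\sqrt\varepsilon .
\end{equation}

\smallskip
\emph{Step 2: a holomorphic function.}
On $\C^n$ we use the Hermitian norm $|\cdot|$ and the bilinear product
$\zeta\cdot\zeta'=\sum_i\zeta_i\zeta'_i$. Let
\[
q(\zeta)=\zeta\cdot\zeta,\qquad E(\zeta)=q(\zeta)^{-n/2}\,\zeta ,
\]
with the principal branch of the power. The field $E$ is holomorphic in
$\{\operatorname{Re}q>0\}$, and $q(E)=q^{1-n}$ there. It has zero
divergence and is the gradient of $q^{1-n/2}/(2-n)$ if $n\geq3$, and of
$\frac12\log q$ if $n=2$. If $x,y\in\R^n$, $z\in\C^n$ and $|z-y|<|x-y|/4$,
then
$\big|q(x-z)-|x-y|^2\big|\leq\frac9{16}|x-y|^2$, so that
\begin{equation}\label{kernel}
\operatorname{Re}q(x-z)>0,\qquad|E(x-z)|\leq C|x-y|^{1-n}.
\end{equation}

Take the points $y_0,\dots,y_N$ of Proposition \ref{pchain} for $D=D_2$.
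Write $\delta_j=\delta(y_j)$, so that $\kappa s/3\leq\delta_j\leq3R$, and
consider the complex balls
\[
U_j(m)=\{z\in\C^n:|z-y_j|<m\,\delta_j/16\},\qquad m=1,2,4 .
\]
For $z$ in the union of the balls $U_j(4)$ define
\[
v(z)=\int_{D_2}G(x)E(x-z)\,dx,\qquad
W(z)=1-q(P-z)^{n-1}\,q(v(z)).
\]
For $x\in D_2$ and $z\in U_j(4)$ we can use \eqref{kernel} with $y=y_j$.
Together with \eqref{Gbound}, it shows that $v$ and $W$ are holomorphic and
that
\begin{equation}\label{upper}
|v|\leq C\lambda^{3n/2},\qquad|W|\leq C\lambda^{3n}.
\end{equation}
Moreover $W(P)=1$, because $q(0)=0$.

Now let $z\in U_N(1)$. Then $|z-y_N|<R/4\leq|x-y_N|/4$ for all
$x\in\overline B$. Hence $x\mapsto E(x-z)$ is the gradient of a harmonic
function near $\overline B$, and it is bounded by $C$ on $\overline B$.
From \eqref{repr} and \eqref{Gbound} we get
\[
|E(P-z)-v(z)|\leq C\lambda^{n/2}\sqrt\varepsilon .
\]
Since $q(E)=q^{1-n}$, it follows that
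\begin{equation}\label{small}
|W(z)|=\big|q(P-z)^{n-1}\big(E(P-z)-v(z)\big)\cdot
\big(E(P-z)+v(z)\big)\big|\leq C\lambda^{3n}\sqrt\varepsilon .
\end{equation}

\smallskip
\emph{Step 3: propagation of smallness.}
Let $A=C\lambda^{3n}$, with a constant $C\geq1$ valid in both
\eqref{upper} and \eqref{small}, and put $m_j=\sup_{U_j(1)}|W|/A$.
Hadamard's three circles theorem says that a holomorphic function $g$ on
the disc $\{|\tau|<4\}$ with $|g|\leq1$ satisfies
\[
\sup_{|\tau|<2}|g|\leq\Big(\sup_{|\tau|<1}|g|\Big)^{1/2}.
\]
Applying it to $W/A$ on the complex lines through $y_{j+1}$, we find that
$|W|/A\leq m_{j+1}^{1/2}$ in $U_{j+1}(2)$. This ball contains $U_j(1)$,
because
\[
|y_{j+1}-y_j|+\frac{\delta_j}{16}\leq\frac{18}{160}\,\delta_j
\leq\frac18\cdot\frac{19}{20}\,\delta_j\leq\frac{\delta_{j+1}}8 .
\]
Thus $m_j\leq m_{j+1}^{1/2}$ for $0\leq j<N$. As $m_0\geq|W(P)|/A=1/A$ and
$m_N\leq\varepsilon^{1/2}$, we conclude that
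$1/A\leq\varepsilon^{2^{-N-1}}$, that is,
\[
|\log\varepsilon|\leq2^{N+1}\log A .
\]
Here $\log A\leq C\lambda$, and by Proposition \ref{pchain}
$2^{N+1}\leq C\lambda^a$, where $a>0$ depends only on the a priori data.
Therefore $|\log\varepsilon|\leq C(\rho/s)^{a+1}$, which is the assertion
with $\eta=1/(a+1)$.
\end{proof}

\end{document}
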